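# Every ℤ-Ramsey ultrafilter is selective

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Petrenko and Protasov that every ℤ-Ramsey ultrafilter is selective. More generally, a $G$-Ramsey ultrafilter on any abelian group $G$ either is selective or contains a coset of $\{x:2x=0\}$. On any countable group, $G$-Ramsey ultrafilters are rapid, and both $G$-Ramsey P-points and $(G,3)$-Ramsey ultrafilters are selective. We also answer a question of Corona-García, Fernández-Bretón and Ramos-García on homogeneous sets for invariant colourings.

## 1. Introduction

A free ultrafilter $u$ on a set $X$ is *selective* if every colouring $[X]^2\to2$ has a homogeneous set in $u$. For countable $X$, this is classically equivalent to being both a P-point and a Q-point.

A free ultrafilter $u$ on a group $G$ is *$(G,n)$-Ramsey* if every colouring $[G]^n\to 2$ invariant under left translations has a homogeneous set in $u$. For $n=2$ we say *$G$-Ramsey*. A set $Y\subseteq\mathbb Z$ is *$k$-thin* if $|(Y+g)\cap Y|\le k$ for all $g\ne0$. A group is *Boolean* if all its elements have order at most 2.

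### Previous results

Petrenko and Protasov conjectured in 2013 that every ℤ-Ramsey ultrafilter is selective ([8]; see also [7, Question 5.1] and [9]). They proved this for ultrafilters that contain a 1-thin set, are Q-points, or are $(\mathbb Z,4)$-Ramsey. They also observed that the analogue consistently fails for the countably infinite Boolean group, and that on this group a $G$-Ramsey ultrafilter yields a P-point.

The strongest results on the conjecture that I know of are due to Corona-García, Fernández-Bretón and Ramos-García [2], who leave it open. They prove:

* every ℤ-Ramsey P-point is selective (Theorem 5.6);
* every $(\mathbb Z,3)$-Ramsey ultrafilter is selective (Theorem 5.1);
* a ℤ-Ramsey ultrafilter yields a P-point, so consistently there are no ℤ-Ramsey ultrafilters (Theorem 4.6);
* every invariant finite colouring of $[\mathbb Z]^2$ has a homogeneous set that is not $k$-thin for any $k$ (Theorem 6.2).

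Their Question 6.6 asks whether the homogeneous set can be taken outside the ideal generated by the $k$-thin sets.

### New results

**Theorem A.** *Every ℤ-Ramsey ultrafilter is selective.*

This also answers Questions 4.1 and 4.2 of [9] affirmatively. The next theorem shows that for abelian groups the Boolean obstruction is the only one.

**Theorem B.** *Let $G$ be an abelian group of any cardinality. Every $G$-Ramsey ultrafilter either is selective or contains a coset of $G[2]=\{x:2x=0\}$.*

**Corollary C.** *If $G$ is virtually nilpotent and has no infinite Boolean subgroup, then every $G$-Ramsey ultrafilter is selective. Under CH, every group $G$ with an infinite Boolean subgroup carries a non-selective $G$-Ramsey ultrafilter.*

A similar classification of abelian groups was known for a different family of colourings, those depending on the *sum* of a pair; see [9, §4].

We also extend the two selectivity theorems and the consistency result of [2] from ℤ to all countable groups.

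**Theorem D.** *Let $G$ be a countably infinite group.*

1. *Every $G$-Ramsey ultrafilter is rapid. Hence it is consistent with ZFC that no countable group $G$ carries a $G$-Ramsey ultrafilter.*
2. *Every $G$-Ramsey P-point is selective.*
3. *Every $(G,3)$-Ramsey ultrafilter is selective.*

Finally, we answer [2, Question 6.6].

**Theorem E.** *Every invariant finite colouring of $[\mathbb Z]^2$ has a homogeneous set that is not a finite union of $k$-thin sets for any $k$.*

The idea behind Theorems A and B is to compare two invariant orientations of pairs, as in Sierpiński's colouring. For ℤ, one is the usual order and the other comes from an irrational rotation. They must agree on a member of the ultrafilter, which forces that member to be a convergent sequence in the circle. The position of a difference in the circle then gives a bound on the earlier of its two endpoints. This allows one more invariant colouring to make all differences distinct.

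## 2. Preliminaries

Fix a free ultrafilter $u$ on a group $G$. "For most $a$" means for all $a$ in some member of $u$. In "for most $a$, for most $b$", the second member may depend on $a$. Put

$$D(A)=\{a^{-1}b: a,b\in A,\ a\ne b\},$$

$$p=\{S\subseteq G:\text{for most }a,\text{ for most }b,\ a^{-1}b\in S\}.$$

Then $p$ is an ultrafilter. A set $S$ is *symmetric* if $S=S^{-1}$, and *antisymmetric* if $S\cap S^{-1}=\emptyset$.

Two pairs $\{a,b\}$ and $\{c,d\}$ are left translates of each other exactly when $a^{-1}b=(c^{-1}d)^{\pm1}$. So the invariant colourings of pairs are the functions of $\{a^{-1}b,b^{-1}a\}$. Call $A$ *Sidon* if no two distinct pairs from $A$ are left translates of each other.

Parts (a) and (c) of the next lemma are in [8] for $G=\mathbb Z$.

**Lemma 2.1.** *Let $u$ be $G$-Ramsey.*

(a) *If $S\in p$, there is $A\in u$ with $D(A)\subseteq S\cup S^{-1}$.*

(b) *If $P,Q\in p$ are antisymmetric, there is $A\in u$ with $D(A)\cap P\cap Q^{-1}=\emptyset$.*

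(c) *If $u$ contains a Sidon set, then $u$ is selective.*

*Proof.* (a) Colour $\{a,b\}$ according to whether $a^{-1}b\in S\cup S^{-1}$. Every member of $u$ contains distinct $a,b$ with $a^{-1}b\in S$, so a homogeneous member is as required.

(b) Apply (a) to $P\cap Q$. An element of $P\cap Q^{-1}$ lies in neither $Q$ nor $P^{-1}$.

(c) Every colouring of the pairs of a Sidon set extends to an invariant colouring of $[G]^2$. ∎

**Lemma 2.2.** (a) *If $H\le G$ and $gH\in u$, then $u$ is $G$-Ramsey if and only if $\{A\subseteq H:gA\in u\}$ is $H$-Ramsey.*

(b) *Let $u$ be $G$-Ramsey, and let $\varphi:G\to K$ be a homomorphism that is not constant on any member of $u$. Then $\varphi$ is injective on a member of $u$, and $\varphi(u)$ is $K$-Ramsey. In particular, $u$ is selective if and only if $\varphi(u)$ is.*

*Proof.* (a) The invariant colourings of $[H]^2$ are exactly the restrictions of the invariant colourings of $[G]^2$.

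(b) Colouring $\{a,b\}$ according to whether $\varphi(a)=\varphi(b)$ gives a member of $u$ on which $\varphi$ is injective. An invariant colouring of $[K]^2$ pulls back to an invariant colouring of $[G]^2$, where pairs collapsed by $\varphi$ get colour 0. So $\varphi(u)$ is $K$-Ramsey. ∎

Call $G$ *tame* if every $G$-Ramsey ultrafilter is selective. Finite groups are vacuously tame. Lemma 2.2 immediately gives the following.

**Lemma 2.3.** *A group $G$ is tame if it has a tame subgroup of finite index, or a tame normal subgroup $N$ with $G/N$ tame.* ∎

## 3. The integers

Let $\mathbb T=\mathbb R/\mathbb Z$, and let $\|x\|$ be the distance from $x\in\mathbb T$ to $0$.

**Proposition 3.1.** *Let $G\le\mathbb T$ and let $u$ be $G$-Ramsey. Suppose there is an antisymmetric $P\in u$ such that*

$$\{b\in P: b-a\notin P\}\text{ is finite for every }a\in G.\tag{1}$$

*Then $u$ is selective.*

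*Proof.* Let $\xi\in\mathbb T$ be the limit of $u$. Since $u$ is free, it concentrates on one side of $\xi$. Applying $x\mapsto-x$ if necessary, we obtain $X\in u$ with $X\subseteq P$ such that each $a\in X$ can be written as

$$a=\xi-\theta(a)\pmod 1,\qquad 0<\theta(a)<1/4.$$

The function $\theta$ is injective and tends to $0$ along $u$. For $a,b\in X$ we have $b-a=\theta(a)-\theta(b)\pmod 1$ and $\|b-a\|=|\theta(a)-\theta(b)|$.

*Step 1: $u$ contains a sequence converging to $\xi$.* Let $Q$ be the set of elements of $G$ with a representative in $(0,1/2)$. It is antisymmetric. For each $a\in X$, most $b$ satisfy $\theta(b)<\theta(a)$, so $Q\in p$. By (1), also $P\in p$. Lemma 2.1(b) gives $A\in u$ with $A\subseteq X$ and $D(A)\cap P\cap(-Q)=\emptyset$.

For $\varepsilon>0$ put $A_\varepsilon=\{b\in A:\theta(b)\ge\varepsilon\}$. Choose $a\in A$ with $\theta(a)<\varepsilon$. Every $b\in A_\varepsilon$ has $b-a\in-Q$, and hence $b-a\notin P$. By (1), $A_\varepsilon$ is finite.

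*Step 2: $u$ contains a Sidon set.* Put

$$W_\varepsilon=A_\varepsilon+A_\varepsilon-A_\varepsilon-A_\varepsilon,\qquad S=\{x\in G\setminus\{0\}: x\notin W_{\|x\|}\text{ and }2x\notin W_{\|x\|}\}.$$

Each $W_\varepsilon$ is finite and symmetric, so $S$ is symmetric.

Fix $a\in A$. For most $b$ we have $\|b-a\|\ge\theta(a)/2$, so $W_{\|b-a\|}\subseteq W_{\theta(a)/2}$. Doubling is two-to-one on $\mathbb T$, so only finitely many $b$ have $b-a$ or $2(b-a)$ in the finite set $W_{\theta(a)/2}$. Thus $S\in p$. By Lemma 2.1(a), there is $B\in u$ with $B\subseteq A$ and $D(B)\subseteq S$.

Suppose $B$ is not Sidon. Then $b-a=d-c$ for some $a,b,c,d\in B$ with $a\ne b$ and $(a,b)\ne(c,d)$. In the equation

$$b+c=a+d$$

no element occurs on both sides. Among the distinct elements occurring in it, let $z$ have the smallest value of $\theta$, and $y$ the second smallest. Put $\varepsilon=\|z-y\|$. Since $\varepsilon<\theta(y)$, all these elements other than $z$ lie in $A_\varepsilon$.

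The equation therefore has the form $z+s=t+t'$ or $2z=t+t'$, with $s,t,t'\in A_\varepsilon$. Accordingly,

$$z-y=t+t'-s-y\in W_\varepsilon\qquad\text{or}\qquad 2(z-y)=t+t'-y-y\in W_\varepsilon.$$

Both contradict $z-y\in S$. So $B$ is Sidon, and Lemma 2.1(c) applies. ∎

**Proof of Theorem A.** Embed ℤ in $\mathbb T$ by $n\mapsto n\sqrt2$. Let $P$ be the set of positive integers or the set of negative integers, whichever belongs to $u$. It is antisymmetric and satisfies (1). ∎

**Corollary 3.2.** *For every prime $q$, the Prüfer group $\mathbb Z(q^\infty)\le\mathbb T$ is tame.*

*Proof.* All but finitely many elements have the form $x=k/q^n$ with $q\nmid k$ and $n\ge2$. For these, put $\sigma(x)=k\bmod q^2$. Then $\sigma(-x)=-\sigma(x)\ne\sigma(x)$. If $a$ has order $q^m$ and $n\ge m+2$, then $\sigma(x-a)=\sigma(x)$. So every fibre of $\sigma$ is antisymmetric and satisfies (1). Any free ultrafilter contains one of these finitely many fibres. ∎

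## 4. Abelian and nilpotent groups

In a direct sum, the two orientations come from the first and last coordinates at which $2x$ is nonzero. The use of first and last coordinates is standard for union ultrafilters [1]; compare also [2, §4].

**Proposition 4.1.** *Let $\kappa$ be an infinite cardinal, let $G=\bigoplus_{i<\kappa}C_i$ with each $C_i$ abelian, and let $u$ be $G$-Ramsey. Suppose that*

(i) *for each $\gamma<\kappa$, the map $a\mapsto a{\restriction}\gamma$ is constant on a member of $u$;*

(ii) *the map $a\mapsto2a$ is not constant on any member of $u$.*

*Then $u$ is selective.*

*Proof.* Let $\widehat G=\prod_{i<\kappa}C_i$. By (i), there is $\xi\in\widehat G$ such that, for each $\gamma<\kappa$, most $b$ agree with $\xi$ on $[0,\gamma]$.

For $x\in\widehat G$ with $2x\ne0$, let $\lambda(x)$ be the least $i$ with $2x_i\ne0$. If also $x\in G$, let $\mu(x)$ be the greatest such $i$, and let $m(x)$ be the greatest $i$ with $x_i\ne0$.

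By (ii), most $b$ satisfy $2b\ne0$ and $2b\ne2\xi$. Moreover, for each $\gamma<\kappa$, most $b$ satisfy $\mu(b)>\gamma$. Otherwise $2b$ would, for most $b$, vanish above $\gamma$ and agree with $2\xi$ on $[0,\gamma]$, contrary to (ii).

For each $i$, choose $R_i\subseteq C_i$ containing exactly one of $c,-c$ whenever $2c\ne0$. Define

$$P=\{x\in G:2x\ne0,\ x_{\mu(x)}\in R_{\mu(x)}\},\qquad Q=\{x\in\widehat G:2x\ne0,\ x_{\lambda(x)}\in R_{\lambda(x)}\}.$$

Both sets are antisymmetric. After independently replacing $P$ by $-P$ and $Q$ by $-Q$ if necessary, we have

$$X=\{a\in P:\xi-a\in Q\}\in u.$$

For $a\in X$ put $\ell(a)=\lambda(\xi-a)$. For $a,b\in X$ the definitions give

$$\mu(b)>m(a)\ \Longrightarrow\ b-a\in P\text{ and }\mu(b-a)=\mu(b),\tag{2}$$

$$b\text{ agrees with }\xi\text{ on }[0,\ell(a)]\ \Longrightarrow\ b-a\in Q\text{ and }\lambda(b-a)=\ell(a).\tag{3}$$

For fixed $a\in X$, both hypotheses hold for most $b$. Hence $P$ and $Q\cap G$ belong to $p$. By Lemma 2.1(b), take $A\in u$ with $A\subseteq X$ and $D(A)\cap P\cap(-Q)=\emptyset$.

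*Step 1: on $A$, $\mu$ is bounded in terms of $\ell$.* Define the nondecreasing function

$$F(\gamma)=\sup\{\mu(b):b\in A,\ \ell(b)\le\gamma\}\qquad(\gamma<\kappa).$$

Given $\gamma$, choose $a\in A$ agreeing with $\xi$ on $[0,\gamma]$. If $b\in A$ and $\ell(b)\le\gamma$, then (3), with $a$ and $b$ interchanged, gives $b-a\in-Q$. Hence $b-a\notin P$, and (2) gives $\mu(b)\le m(a)$. Therefore $F(\gamma)\le m(a)<\kappa$.

*Step 2: $u$ contains a Sidon set.* The set

$$S=\{x\in G:2x\ne0,\ \mu(x)>F(\lambda(x))\}$$

is symmetric. For fixed $a\in A$ and most $b$, (2), (3) and Step 1 give

$$\mu(b-a)=\mu(b)>F(\ell(a))=F(\lambda(b-a)).$$

So $S\in p$. Take $B\in u$ with $B\subseteq A$ and $D(B)\subseteq S$.

Let $a,b\in B$ be distinct, with $\ell(a)\le\ell(b)$. Since $b-a=(\xi-a)-(\xi-b)$, we have $\lambda(b-a)\ge\ell(a)$. Hence

$$\max\{\mu(a),\mu(b)\}\ge\mu(b-a)>F(\ell(a))\ge\mu(a).$$

It follows that $\mu(b)>F(\ell(a))\ge\mu(a)$. By the definition of $F$, this forces $\ell(b)>\ell(a)$.

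Thus $\ell$ and $\mu$ are injective on $B$, and for $a,b$ as above,

$$\lambda(\pm(b-a))=\ell(a),\qquad\mu(\pm(b-a))=\mu(b).$$

So $\pm(b-a)$ determines $\{a,b\}$. Hence $B$ is Sidon and $u$ is selective. ∎

**Proof of Theorem B.** Suppose $u$ contains no coset of $G[2]$, that is, doubling is not constant on any member of $u$. Every abelian group embeds in a divisible one. By Lemma 2.2(a), we may therefore assume $G=\bigoplus_{i\in I}C_i$, where each $C_i$ is $\mathbb Q$ or a Prüfer group.

Write $\pi_J$ for the projection onto the coordinates in $J\subseteq I$. Choose $J$ of least cardinality $\kappa$ such that $2\pi_J$ is not constant on any member of $u$. By Lemma 2.2(b), we may replace $u$ by $\pi_J(u)$ and assume $I=J=\kappa$. Then (ii) holds, and

$$2\pi_{J'}\text{ is constant on a member of }u\text{ whenever }|J'|<\kappa.\tag{4}$$

*Case $\kappa=\omega$.* For $\gamma<\omega$, doubling has finite kernel on $\bigoplus_{i<\gamma}C_i$. By (4), $\pi_\gamma$ takes finitely many values on a member of $u$, so it is constant on a smaller member. Proposition 4.1 applies.

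*Case $\kappa>\omega$.* Suppose (i) fails for some $\gamma<\kappa$. By Lemma 2.2(b), $\pi_\gamma$ is injective on some $A\in u$, so $|A|\le\max(|\gamma|,\aleph_0)<\kappa$. The union $J'$ of the supports of the elements of $A$ then has size less than $\kappa$. On $A$, the map $2\pi_{J'}$ agrees with doubling, so (4) contradicts (ii). Thus (i) holds, and Proposition 4.1 applies.

*Case $\kappa$ finite.* By (4) and (ii), $\kappa=1$. If $G$ is a Prüfer group, use Corollary 3.2. This completes the proof whenever no summand is $\mathbb Q$. In particular, the theorem holds for $\mathbb Q/\mathbb Z=\bigoplus_q\mathbb Z(q^\infty)$. Since $(\mathbb Q/\mathbb Z)[2]$ is finite, $\mathbb Q/\mathbb Z$ is tame. Theorem A and Lemma 2.3 now show that $\mathbb Q$ is tame, which settles the remaining case. ∎

**Proof of Corollary C.** By Theorem B, abelian groups with finitely many involutions are tame. For the first assertion, Lemma 2.3 lets us assume that $G$ is nilpotent. Its elements of 2-power order form a locally finite normal subgroup $T$. It suffices to show that $T$ and $G/T$ are tame.

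Each abelian subgroup of $T$ is a 2-group with finitely many involutions, so it satisfies the minimal condition on subgroups. By the theorem of Shunkov and Kegel–Wehrfritz [5, Chapter 5], a locally finite group all of whose abelian subgroups satisfy the minimal condition has an abelian subgroup of finite index. So $T$ is tame.

The group $G/T$ has no involutions. Let $(Z_i)$ be its upper central series. We check by induction that no $Z_{i+1}/Z_i$ has an involution, the case $i=0$ being clear. Let $i\ge1$, $x\in Z_{i+1}$ and $x^2\in Z_i$. For every $g$ we have $[x,g]\in Z_i$ and

$$[x,g]^2\equiv[x^2,g]\equiv1\pmod{Z_{i-1}}.$$

By induction $[x,g]\in Z_{i-1}$, so $x\in Z_i$. Hence all the factors are tame, and so is $G/T$.

The second assertion follows from Lemma 2.2(a) and the known Boolean example [8], which we recall. Under CH there is a *union ultrafilter* on the group $([\omega]^{<\omega},\triangle)$ [1]. It has a base of sets $A$, each consisting of all nonempty finite unions from an infinite family of disjoint nonempty finite sets. These sets satisfy $D(A)=A$. Given an invariant colouring $c$, any such $A$ on which $x\mapsto c(\{\emptyset,x\})$ is constant is therefore homogeneous. However, $\min$ is neither constant nor injective on any such $A$, so the ultrafilter is not selective. ∎

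Lemma 2.3 gives further tame groups, including all virtually polycyclic groups. I do not know whether every group without an infinite Boolean subgroup is tame.

## 5. Arbitrary countable groups

In this section $G$ is countably infinite.

**Lemma 5.1.** *If $u$ is $G$-Ramsey, there are symmetric sets $T_i\subseteq G$ and sets $B_i\in u$, for $i<\omega$, such that:*

(T1) *$D(B_i)\cap T_i=\emptyset$;*

(T2) *no four-element set $Y$ satisfies $D(Y)\subseteq T_i$;*

(T3) *for all but at most two $a\in G$, there is $i$ such that $a^{-1}b\in T_i$ for most $b$.*

*Proof.* For $g\ne e$, the graph with edges $\{x,gx\}$ has maximum degree at most 2, so it is 3-colourable. A colour class $C\in u$ satisfies $gC\cap C=\emptyset$, so $gu\ne u$. Thus the ultrafilters $a^{-1}u$, for $a\in G$, are pairwise distinct.

Enumerate as $a_0,a_1,\dots$ those $a$ with $a^{-1}u\notin\{p,p^{-1}\}$, where $p^{-1}=\{S^{-1}:S\in p\}$. At most two elements are omitted.

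Fix $i$. Choose $S_1\in p$ and $S_2\in p^{-1}$, neither belonging to $a_i^{-1}u$, and put

$$S=(S_1\cap S_2^{-1})\cup(S_1^{-1}\cap S_2).$$

This set is symmetric, belongs to $p$, and does not belong to $a_i^{-1}u$. By Lemma 2.1(a), there is $B_i\in u$ with $D(B_i)\subseteq S$ and $a_i^{-1}B_i\cap S=\emptyset$. Let $U_i=a_i^{-1}B_i$ and $T_i=U_i\cup U_i^{-1}$. Then (T1) and (T3) hold.

Suppose $|Y|=4$ and $D(Y)\subseteq T_i$. Orient each of the six pairs from $Y$ as $x\to y$ with $x^{-1}y\in U_i$. Some $x$ has two out-neighbours $y,z$. Then

$$y^{-1}z=(x^{-1}y)^{-1}(x^{-1}z)\in D(U_i)=D(B_i),$$

contradicting (T1). ∎

If $L_i$, for $i<\omega$, are any finite symmetric sets, then $\bigcup_i(T_i\setminus L_i)$ is symmetric and belongs to $p$ by (T3). So there is $A\in u$ with

$$D(A)\subseteq\bigcup_i(T_i\setminus L_i).\tag{5}$$

**Proof of Theorem D(1).** This use of the finite Ramsey theorem is modelled on an argument of Reznichenko and Sipacheva [10] for topological groups.

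Recall that $u$ is *rapid* if, for all finite sets $K_0\subseteq K_1\subseteq\cdots$, some $A\in u$ satisfies $|A\cap K_n|\le n$ for all $n$. Fix a strictly increasing $r:\omega\to\omega$ with $r(0)=2$ such that, for $i\ge1$, every $i$-colouring of the pairs of an $r(i)$-element set has a homogeneous four-element set.

Given $(K_n)$, put $L_i=D(K_{r(i+1)})$ and take $A$ as in (5). The set $Y=A\cap K_{r(i+1)}$ satisfies $D(Y)\subseteq L_j$ for all $j\ge i$. Hence $D(Y)\subseteq\bigcup_{j<i}T_j$, and (T2) gives $|Y|<r(i)$. Thus $|A\cap K_n|<n$ whenever $r(i)\le n<r(i+1)$, and $A\setminus K_1$ is the required member of $u$.

The consistency statement follows from Miller's theorem that there are no rapid ultrafilters in the Laver model [6]. ∎

**Proof of Theorem D(2).** Since $u$ is a P-point, there is $X\in u$ such that every $X\setminus B_i$ is finite. We show that $u$ is a Q-point.

Given a partition of $G$ into finite pieces, let $F_i$ be the union of the pieces meeting $X\setminus B_i$. Take $A\in u$ with $A\subseteq X$ satisfying (5) for $L_i=D(F_i)$.

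Suppose distinct $x,y\in A$ lie in the same piece. Choose $i$ with $x^{-1}y\in T_i\setminus L_i$. By (T1), one of $x,y$ lies in $X\setminus B_i$, so both lie in $F_i$. Then $x^{-1}y\in L_i$, a contradiction. So $A$ meets each piece at most once. ∎

**Proof of Theorem D(3).** First, $u$ is $G$-Ramsey. Indeed, given an invariant colouring of pairs, colour each triple according to whether it is homogeneous. By Ramsey's theorem, a member of $u$ homogeneous for the new colouring has all its triples homogeneous. It is therefore homogeneous for the original colouring. So Lemma 5.1 applies.

Fix a finite-to-one function $h:G\to\omega$ with $h(g)=h(g^{-1})$. For $x\ne y$ put

$$\rho(x,y)=h(x^{-1}y),\qquad \lambda(x,y)=\min\{i:x^{-1}y\in T_i\},$$

where $\min\emptyset=\infty$. Both functions are symmetric and left-invariant.

Let $G_0$ be $G$ without the exceptional elements in (T3). For $x\in G_0$, the function $\lambda(x,y)$ takes a constant finite value $\ell(x)$ for most $y$. By (T1), $\ell(x)>n$ on $G_0\cap B_0\cap\dots\cap B_n$.

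Call an ordered triple $(a,b,c)$ of distinct elements *regular* if

$$\lambda(a,b)=\lambda(a,c)<\lambda(b,c)\quad\text{and}\quad\rho(a,b)<\min\{\rho(a,c),\rho(b,c)\}.$$

For most $a$, for most $b$, for most $c$, the triple $(a,b,c)$ is regular. Having a regular ordering is an invariant property of three-element sets. So there is $A\in u$ with $A\subseteq G_0$ such that every three-element subset of $A$ has a regular ordering.

Given distinct $x,y\in A$, choose $z\in A\setminus\{x,y\}$ with $\lambda(x,z)=\ell(x)$, $\lambda(y,z)=\ell(y)$ and $\rho(x,z),\rho(y,z)>\rho(x,y)$. A regular ordering of $\{x,y,z\}$ must end with $z$. Hence

$$\ell(x)\ne\ell(y)\quad\text{and}\quad\lambda(x,y)=\min\{\ell(x),\ell(y)\}.$$

Suppose two distinct pairs from $A$ are translates of each other. They have the same value of $\lambda$, so they are $\{x,y\}$ and $\{x,y'\}$ with $\ell(x)<\ell(y),\ell(y')$. A regular ordering of $\{x,y,y'\}$ must then begin with $x$. This gives $\rho(x,y)\ne\rho(x,y')$, contradicting the invariance of $\rho$. So $A$ is Sidon and $u$ is selective. ∎

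## 6. Proof of Theorem E

Let $v$ be a minimal idempotent of $(\beta\mathbb N,+)$, where $\mathbb N=\{1,2,\dots\}$. We use two standard facts.

* If $C\in v$, then $C^\star=\{t\in C:C-t\in v\}$ belongs to $v$, and $C^\star-t\in v$ for every $t\in C^\star$ [4, Lemma 4.14].
* Every $B\in v$ is central, and so contains Deuber sets with any parameters ([3, Chapter 8]; [4, Chapter 15]). In particular, for every $n$ there are $x_0,\dots,x_n\in\mathbb N$ such that

$$x_i+\sum_{j>i}\varepsilon_jx_j\in B\qquad\text{for all }i\le n\text{ and }\varepsilon_j\in\{-1,0,1\}.\tag{6}$$

We glue finite configurations together along $v$, as in [2, §6], but we use Hilbert cubes as the configurations.

Given the colouring $c$, choose $C\in v$ on which $t\mapsto c(\{0,t\})$ is constant. We build finite sets $\{0\}=X_0\subseteq X_1\subseteq\cdots$ whose positive differences all lie in $C^\star$.

Given $X_{n-1}$ with maximum $m$, the set

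$$B=\bigcap_{y\in X_{n-1}}\{t\in\mathbb N:t+m-y\in C^\star\}$$

belongs to $v$ and is contained in $C^\star$. Choose $x_0,\dots,x_n$ as in (6), and put

$$H_n=\Big\{m+x_0+\sum_{j=1}^n\delta_jx_j:\delta\in\{0,1\}^n\Big\},\qquad X_n=X_{n-1}\cup H_n.$$

By (6), the points given by two distinct vectors $\delta$ differ by an element of $\pm B$. So $|H_n|=2^n$, and the positive differences of $H_n$ lie in $C^\star$. Also $H_n-m\subseteq B$, so $z-y\in C^\star$ for all $z\in H_n$ and $y\in X_{n-1}$. This completes the recursion, and $X=\bigcup_nX_n$ is homogeneous.

Finally, $|H_n-H_n|\le3^n$. A $k$-thin set $Y\subseteq H_n$ represents each nonzero difference at most $k$ times. So $|Y|(|Y|-1)\le k3^n$, and $|Y|\le1+\sqrt{k3^n}$. If $X$ were covered by $s$ sets that are $k$-thin, we would have

$$2^n\le s\big(1+\sqrt{k3^n}\big)\qquad\text{for all }n\ge1.$$

This is impossible because $\sqrt3<2$. ∎
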